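# Order parameter and critical correlations of a transverse Ising chain with an arbitrary period of alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spontaneous magnetization at every site of the spin-½ transverse Ising chain with arbitrary periodic bonds and fields. It equals a spin matrix element of one unit cell closed into a ring, multiplied by an explicit product over the band edges. We also prove that the critical correlations decay as $r^{-1/4}$ and find their amplitude. For any period, a uniform shift of the fields can produce only the exponents $\beta=\frac18$ and $\beta=\frac14$.

&nbsp;

The spin-½ transverse Ising chain
$$H=\sum_n 2I_ns^x_ns^x_{n+1}+\sum_n\Omega_ns^z_n \tag{1}$$
reduces to free fermions for any values of its parameters [1]. Write $\sigma=2s$, and let $C_0(r;k)=|\langle\sigma^x_0\sigma^x_r\rangle|$ be the ground-state correlation function of the uniform chain with $|\Omega/I|=k$. P. Pfeuty [2] found that, as $r\to\infty$,
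$$C_0(r;k)\to(1-k^2)^{1/4}\quad(k<1),\qquad C_0(r;1)\sim c_0r^{-1/4}, \tag{2}$$
where $c_0=2^{1/12}e^{3\zeta'(-1)}\approx0.645$. He later located the critical point of the nonuniform chain at $\prod|I_n|=\prod|\Omega_n|$ [3].

For parameters of period $p$, O. Derzhko, J. Richter, T. Krokhmalskii and O. Zaburannyi [4,5] counted the transitions and obtained the thermodynamic singularities for $p=2,3$. Their conclusions about the order parameter rest on numerical data. O. Derzhko and T. Krokhmalskii [6] estimated $\beta=\frac18$ or $\frac14$ and $\eta=\frac14$ numerically for $p=2$, and left the analytical calculation as an open problem. The obstacle is that the correlations are block Toeplitz determinants, as G. Y. Chitov et al. also found for an $XY$ chain of period 2 [7].

In the related classical layered Ising model, H. Au-Yang and B. M. McCoy [8] expressed the correlations along the layers as block Toeplitz determinants and evaluated special cases. H. Au-Yang and J. H. H. Perk [9] obtained product formulas for the magnetization in rows of reflection symmetry. D. Chelkak, C. Hongler and R. Mahfouf [10] expressed the magnetization in a layered half-plane through Hankel determinants that grow with the distance from the boundary. To our knowledge, neither the order parameter nor the critical correlation amplitude has been found for a general periodic chain.

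Here we obtain both, for every $p$ and without any symmetry of the unit cell. We assume $I_n\ne0$. Rotations of individual spins by $\pi$ bring (1) to the form
$$H=-\tfrac12\sum_n\left(J_n\sigma^x_n\sigma^x_{n+1}+h_n\sigma^z_n\right),\qquad J_n=|I_n|,\quad h_n=|\Omega_n|. \tag{3}$$
Put $\rho=\prod_{n=1}^ph_n/J_n$. Let $C(l,n)=\langle\sigma^x_l\sigma^x_n\rangle\ge0$ be the ground-state correlation function of the infinite chain, defined as a limit over long rings.

The results involve two quantities that belong to a single cell. Close $p$ consecutive sites into a ring, and let $\Psi_\pm$ be its lowest states of parity $\mathcal P=\prod\sigma^z_n=\pm1$. By the Perron–Frobenius theorem, each is unique and has positive components in the $\sigma^z$ basis of its sector. Hence
$$\mu_n=\langle\Psi_+|\sigma_n^x|\Psi_-\rangle$$
is positive and depends continuously on the parameters. We extend $\mu_n$ periodically in $n$.

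Next define the operators $(Dx)_i=J_ix_i-h_ix_{i-1}$ and $(\tau x)_i=x_{i-p}$. On sequences with $\tau x=zx$, the operator $D$ acts as a $p\times p$ matrix $D(z)$, and
$$\det D(z)=(1-\rho z)\prod_{n=1}^pJ_n. \tag{4}$$
Let $\varepsilon_j$ and $\varepsilon'_j$ be the singular values of $D(1)$ and $D(-1)$, which are the edges of the fermion bands. Set
$$\Gamma=2^p\prod_{n=1}^pJ_n\;\frac{\prod_{i<j}(\varepsilon_i+\varepsilon_j)(\varepsilon'_i+\varepsilon'_j)}{\prod_{i,j}(\varepsilon_i+\varepsilon'_j)}.$$
Since $D(-1)$ is invertible and $D(1)$ has rank at least $p-1$, the factor $\Gamma$ is positive and continuous, also at $\rho=1$.

Our first result is that, for $\rho<1$, one has $C(l,n)-m_lm_n\to0$ as $n-l\to\infty$, where
$$\boxed{\,m_n=\mu_n\,\Gamma^{1/4}\,(1-\rho^2)^{1/8}.\,} \tag{5}$$
For $\rho>1$ the correlations tend to zero. The longitudinal magnetization at site $n$ is thus $m_n/2$, and its profile along the infinite chain is exactly proportional to that of the one-cell ring.

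Our second result is that, for $0<\rho\le1$ and $k=\rho^{1/p}$,
$$\boxed{\,C(l,n)=\left[\mu_l\mu_n\Gamma^{1/2}\left(1+k^2+\dots+k^{2p-2}\right)^{1/4}+o(1)\right]C_0(n-l;k)\,} \tag{6}$$
as $n-l\to\infty$. The error is uniform up to and including $\rho=1$, provided all $J_n,h_n$ stay in a compact subinterval of $(0,\infty)$. By (2), at every critical point
$$C(l,n)\sim c_0\,\mu_l\mu_n\,\Gamma^{1/2}\left(\frac{p}{n-l}\right)^{1/4}. \tag{7}$$
We prove (5) and (6) in turn, and then apply them to the transitions driven by the field.

&nbsp;

We begin with the fermionic representation [1]. In terms of $a_n=\sigma^x_n\prod_{j<n}\sigma^z_j$ and $b_n=\sigma^y_n\prod_{j<n}\sigma^z_j$, the Hamiltonian is $\frac{\mathrm i}2\sum b_iD_{ij}a_{j+1}$. Let $D=U|D|$ be the polar decomposition. In the vacuum $\langle-\mathrm ib_ia_{j+1}\rangle=U_{ij}$, and Wick's theorem gives
$$C(l,n)=\det\,[U_{ij}]_{i,j=l}^{n-1}. \tag{8}$$
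Let $D'=U'|D'|$ be obtained from $D$ by reversing the sign of the single field $h_n$, and define
$$\Delta=\det\left(1-\tfrac14(U-U')^T(U-U')\right).$$
We shall compare $\Delta$ on the infinite line with $\Delta$ on the ring, where $D$ is replaced by $D(-1)$.

Consider the line first, with $\rho\ne1$. The matrix $U(z)$ is analytic on $|z|=1$, so $U_{ij}$ decays exponentially in $|i-j|$. Let $P$ project on the sites $\Lambda=\{l,\dots,n-1\}$ and $P_n$ on the sites $j\ge n$. Put $Q=1-P$, $Q_n=1-P_n$, and let $T_n=P_nUP_n$ act on the range of $P_n$.

Since $U$ is orthogonal, $C(l,n)^2=\det(1-PU^TQUP)$. Up to an exponentially small Hilbert–Schmidt error, $QUP$ is the sum of $Q_lUP_l$ and $P_nUQ_n$. These operators are localized near $l$ and $n$, respectively, so the determinant factorizes:
$$C(l,n)^2-\det(T_l^TT_l)\det(T_nT_n^T)\to0.$$
Because $D$ is lower triangular,
$$T_n=\left(P_n(DD^T)^{-1/2}P_n\right)(P_nDP_n),$$
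and the first factor is positive definite.

If $\rho>1$, the recursion $J_iy_i=h_{i+1}y_{i+1}$ gives a square-summable null vector of $(P_nDP_n)^T$. Hence $C(l,n)\to0$.

If $\rho<1$, then $D^{-1}$ is bounded and lower triangular, so $T_n$ is invertible. The operators $T_n^TT_n$ and $T_nT_n^T$ are then similar, and we denote their common positive determinant by $m_n^2$. This gives $C(l,n)-m_lm_n\to0$. Moreover $U'=(P_n-Q_n)U(P_n-Q_n)$, so $\frac12(U-U')=P_nUQ_n+Q_nUP_n$ and
$$\Delta_{\rm line}=m_n^4. \tag{9}$$

On the ring we may relabel the sites so that $n=1$. In the sector of parity $\mathcal P$, the Hamiltonian is the quadratic form with matrix $D(z)$, where $z=-\mathcal P$ and $a_{p+1}=za_1$. For either $z=\pm1$ one has $\prod_{i=1}^p(-\mathrm ib_ia_{i+1})=-z\mathcal P$, and the vacuum average of this product is $\det U(z)$. By (4) this determinant equals 1 when $\rho<1$. Thus $\Psi_+$ and $\Psi_-$ are the vacua of $D(-1)$ and $D(1)$.

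Conjugation by $\sigma^x_1=a_1$ reverses both $z$ and $h_1$, so $\sigma^x_1\Psi_-$ is the vacuum of $D'(-1)$. The projector on this state is
$$\prod_i\tfrac12\Big(1-\mathrm ib_i\sum_jU'_{ij}a_{j+1}\Big).$$
Its average in $\Psi_+$, expanded by Wick's theorem, is $2^{-p}$ times the sum of all principal minors of $UU'^T$. Therefore $\mu_n^2=\det\frac12(1+UU'^T)$, that is,
$$\Delta_{\rm ring}=\mu_n^4. \tag{10}$$

&nbsp;

To compare (9) with (10), we write both as Szegő–Widom constants [11] of $2\times2$ functions of the frequency. Consider symbols $\Phi(s)=\Phi_\infty+\int\phi(t)e^{\mathrm ist}dt$ with bounded, exponentially decaying kernels $\phi$. On $L^2(\mathbb R_+;\mathbb C^2)$, let $\mathcal T(\Phi)$ be $\Phi_\infty$ plus the operator with kernel $\phi(t-t')$. Let $\mathcal H(\Phi)$ and $\tilde{\mathcal H}(\Phi)$ be the Hilbert–Schmidt operators with kernels $\phi(t+t')$ and $\phi(-t-t')$. Then
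$$\mathcal T(\Phi)\mathcal T(\Theta)=\mathcal T(\Phi\Theta)-\mathcal H(\Phi)\tilde{\mathcal H}(\Theta), \tag{11}$$
so that $Z[\Phi]=\det\mathcal T(\Phi)\mathcal T(\Phi^{-1})$ is well defined.

Assume $0<\rho<1$. In either geometry define $K(y,x)=(Dx,D^Ty)$, and define $K'$ in the same way from $D'$. The projector on the positive spectrum of $K$ is
$$E=\frac12\begin{pmatrix}1&U\\U^T&1\end{pmatrix},$$
and similarly for $E'$. It follows that $\Delta=\det(1-E(1-E')E)$.

In the ordering $\dots,x_{n-1},y_n,x_n,\dots$, the operator $K$ is a Jacobi matrix of period $2p$. Give $x_{n-1}$ and $y_n$ the labels 0 and 1, and let $\iota$ embed $\mathbb C^2$ at these two sites. Then $K'-K=\iota V\iota^*$, where $V=2h_nS$ and $S=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Put
$$W(s)=1+V\iota^*(K-\mathrm is)^{-1}\iota .$$
The resolvent identity gives $W^{-1}=1-V\iota^*(K'-\mathrm is)^{-1}\iota$. We claim that
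$$Z[W]=\Delta. \tag{12}$$

Identities of this type are due to I. Gohberg, M. A. Kaashoek and F. van Schagen [12], and the one we need has a short proof. The operators $\mathcal H(W)$ and $\tilde{\mathcal H}(W^{-1})$ have the kernels
$$V\iota^*e^{-tK}E\cdot Ee^{-t'K}\iota,\qquad V\iota^*e^{tK'}(1-E')\cdot(1-E')e^{t'K'}\iota .$$
Each is a product of two Hilbert–Schmidt factors, which we permute cyclically inside the determinant. This produces
$$\int_0^\infty Ee^{-tK}(K'-K)e^{tK'}(1-E')\,dt=-E(1-E')$$
and its adjoint. Hence $Z[W]=\det(1-E(1-E')E)$, which is (12). Exchanging $K$ and $K'$ gives $Z[W^{-1}]=\Delta$ as well. Since $\Delta>0$, both $\mathcal T(W)$ and $\mathcal T(W^{-1})$ are invertible.

The key observation is that the symbols of the ring and of the line differ only by a scalar factor. Let $M(s)$ be the unimodular transfer matrix that takes $(\psi_0,\psi_1)$ to $(\psi_{2p},\psi_{2p+1})$ for solutions of $K\psi=\mathrm is\psi$. By Floquet theory, the characteristic polynomial of $K$ on sequences with multiplier $z$ is a $z$-independent constant times $\operatorname{tr}M-z-z^{-1}$. For real $s$ we therefore have $\operatorname{tr}M\notin[-2,2]$. Thus $M$ has eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$, and
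$$\frac{\operatorname{tr}M-2}{\operatorname{tr}M+2}=\prod_{j=1}^p\frac{s^2+\varepsilon_j^2}{s^2+\varepsilon_j'^2}. \tag{13}$$

Take $\psi=(K-\mathrm is)^{-1}\iota f$ with $f\in\mathbb C^2$. On each side of the bond $(0,1)$, $\psi$ coincides with a solution of the homogeneous equation. Continue these two solutions across the bond, and denote their values at the sites $0,1$ by $\varphi_>$ (right) and $\varphi_<$ (left). The equations at these sites give
$$f=-h_n\,\omega\,(\varphi_>-\varphi_<),\qquad Wf=h_nS(\varphi_>+\varphi_<),\qquad\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
So $W=-SR\,\omega^{-1}$, where $R$ is defined by $\varphi_>+\varphi_<=R(\varphi_>-\varphi_<)$.

On the line, decay at infinity requires $M\varphi_>=\lambda^{-1}\varphi_>$ and $M\varphi_<=\lambda\varphi_<$. On the antiperiodic ring, $\varphi_<=-M\varphi_>$. Consequently
$$R_{\rm line}=\frac{M^{-1}-M}{\lambda-\lambda^{-1}},\qquad R_{\rm ring}=(1-M)(1+M)^{-1}=\frac{M^{-1}-M}{\operatorname{tr}M+2}.$$
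In particular $\det W_{\rm line}=1$. The scalar ratio $(\lambda-1)/(\lambda+1)$ of the two symbols is continuous, tends to 1 at infinity, and has the square (13). Hence
$$W_{\rm ring}=e^gW_{\rm line},\qquad g(s)=\frac12\sum_j\ln\frac{s^2+\varepsilon_j^2}{s^2+\varepsilon_j'^2}. \tag{14}$$
The kernel of $g$ is $\gamma(t)=-F(|t|)/(2|t|)$, where $F(t)=\sum_j(e^{-\varepsilon_jt}-e^{-\varepsilon'_jt})$.

We find the effect of this factor by differentiating with respect to a parameter, following H. Widom [11]. Split $g=g_++g_-$ into parts whose kernels are supported on $t>0$ and $t<0$. Put $G_\pm=\mathcal T(g_\pm)$ and $\Phi=e^{\alpha g}W_{\rm line}$. By (11), the operators
$$\mathcal T_1=\mathcal T(\Phi)=e^{\alpha G_-}\mathcal T(W_{\rm line})e^{\alpha G_+},\qquad \mathcal T_2=\mathcal T(\Phi^{-1})=e^{-\alpha G_-}\mathcal T(W_{\rm line}^{-1})e^{-\alpha G_+}$$
are invertible. Differentiation gives
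$$\partial_\alpha\ln Z[\Phi]=\operatorname{tr}\left[\mathcal T_1,(G_+-G_-)\mathcal T_1^{-1}\right]+\operatorname{tr}\left([G_+,\mathcal T_1\mathcal T_2](\mathcal T_1\mathcal T_2)^{-1}\right).$$
The second trace vanishes because $\mathcal T_1\mathcal T_2-1$ is of trace class. In the first trace we may replace $(G_+-G_-)\mathcal T_1^{-1}$ by $\mathcal T(\Theta)$, with $\Theta=(g_+-g_-)\Phi^{-1}$, since the difference is of trace class.

The symbols $\Phi$ and $\Theta$ commute, and $\det\Phi=e^{2\alpha g}$. Thus (11) and Parseval's formula give
$$\partial_\alpha\ln Z[\Phi]=\frac{\mathrm i}{2\pi}\int\operatorname{tr}(\Theta\,\partial_s\Phi)\,ds=\frac{\mathrm i\alpha}{\pi}\int(g_+-g_-)\,\partial_sg\,ds=4\alpha\int_0^\infty t\,\gamma(t)^2dt.$$
We integrate over $0\le\alpha\le1$ and use (9), (10) and (12). The remaining integral is of Frullani type:
$$\left(\frac{m_n}{\mu_n}\right)^8=\exp\left(-\int_0^\infty\frac{F(t)^2}{t}\,dt\right)=\prod_{i,j=1}^p\frac{(\varepsilon_i+\varepsilon_j)(\varepsilon'_i+\varepsilon'_j)}{(\varepsilon_i+\varepsilon'_j)^2}. \tag{15}$$
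By (4), $\prod_j\varepsilon_j\varepsilon_j'=(1-\rho^2)\prod_nJ_n^2$, so the product in (15) equals $\Gamma^2(1-\rho^2)$. This proves (5) for $0<\rho<1$. The case $\rho=0$ follows because $\Delta_{\rm line}$, $\mu_n$ and $\Gamma$ are continuous there.

&nbsp;

We now prove (6). It suffices to treat $\rho<1$ with uniform estimates. Indeed, for fixed $l$ and $n$, dominated convergence shows that (8) is continuous up to $\rho=1$. Below, $c$ denotes positive constants that depend only on $p$ and on the compact interval containing the parameters.

Join the uniform chain to the given one by the path
$$J_n(\alpha)=J_n^\alpha,\qquad h_n(\alpha)=h_n^\alpha k^{1-\alpha},\qquad0\le\alpha\le1,$$
along which $\rho$ is constant. A dot will denote $\partial_\alpha$. We first show that
$$\dot U=AU+UB, \tag{16}$$
where $A$ and $B$ are anti-Hermitian and $p$-periodic. Their entries are continuous in the parameters and decay faster than any power of $|i-j|$, uniformly up to $\rho=1$.

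Work with the matrices $U(z)$, $|z|=1$. Away from $\rho=z=1$ they are smooth, and we take $A=\dot UU^*$, $B=0$.

Near a point with $\rho=z=1$, the lowest eigenvalues of $D^*D$ and $DD^*$ are simple. Choose smooth unit eigenvectors $e$ and $e'$ for them, and put $\Pi=ee^*$. The unitary matrix $O=U(1-\Pi)+e'e^*$ is smooth, and we fix the phase of $e'$ by requiring $\det O=1$. Taking determinants and using (4), we obtain
$$U=O\,(1-\Pi+u\Pi),\qquad u=\frac{1-\rho z}{|1-\rho z|}.$$
The only singular factor, $u$, does not depend on $\alpha$. T. Kato's generator $\kappa=[\dot\Pi,\Pi]$ satisfies $\dot\Pi=[\kappa,\Pi]$ [13]. Hence (16) holds locally with $A=\dot OO^*+O\kappa O^*$ and $B=-\kappa$. Since (16) is linear in $(A,B)$, a smooth partition of unity joins the local choices. Smoothness in $z$ then gives the stated decay.

Put $T=PUP$. Whenever $T$ is invertible on $\Lambda$, equations (8) and (16) give
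$$\partial_\alpha\ln C(l,n)=\operatorname{Re}\operatorname{tr}(PAQX+YQBP),\qquad X=QUT^{-1},\quad Y=T^{-1}PUQ, \tag{17}$$
because $\operatorname{tr}P(A+B)P$ is imaginary. We must therefore control the entries of $X$ and $Y$.

For a real, finitely supported sequence $x$, set
$$y=Ux,\qquad w=Qx+Py,\qquad\mathcal E=\langle x,|D|x\rangle=\langle Dx,y\rangle,\qquad N=\sum_i\delta_i|w_i|,$$
where $\delta_i=1+\min(|i-l|,|i-n|)$. We regard $w$ as boundary data: it prescribes $x$ outside $\Lambda$ and $y$ inside $\Lambda$.

By (4), the smallest singular value of $D(z)$ is at least $|1-\rho z|/c\ge|1-z|/(2c)$. Hence
$$\|(1-\tau)y\|^2=\|(1-\tau)x\|^2\le c\,\mathcal E.$$
For $n-l\ge p$, we can move from any site in steps of $p$ to a site where $x$, or $y$, is prescribed. This yields
$$|x_i|+|y_i|\le c\,\delta_i\big(\sqrt{\mathcal E}+N\big). \tag{18}$$

We need two more estimates, one for each end of $\Lambda$. In $\mathcal E=\sum y_iD_{ij}x_j$, every nonzero term contains a component of $w$, except the one with $i=n$, $j=n-1$. So
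$$\mathcal E\le h_n|y_nx_{n-1}|+cN\big(\sqrt{\mathcal E}+N\big). \tag{19}$$

For the other end, let $L=(1-\rho\tau)D^{-1}$. For $i\ge j$ we have $(D^{-1})_{ij}=J_j^{-1}\prod_{r=j+1}^ih_r/J_r$. Thus $L$ has bounded entries, which vanish unless $0\le i-j<p$. Also $LU=(1-\rho\tau)|D|^{-1}$ and $\operatorname{Re}(1-\rho z)\ge\frac14|1-z|^2$, which gives $\|(1-\tau)x\|^2\le c\langle x,Ly\rangle$. Separating again the terms that contain $w$, we get
$$\|(1-\tau)x\|^2\le c\sum_{j<l\le i<j+p}|x_iy_j|+cN\big(\sqrt{\mathcal E}+N\big). \tag{20}$$

Next we prove a convergence property at the left end.

(∗) *Take a sequence of chains with $\rho<1$ and convergent parameters, with $l$ fixed and $n\to\infty$. The limiting chain may be critical. Suppose that $\mathcal E$ and $N$ are bounded and that $w\to w_\infty$ in $\ell^2$. Then $x$ and $y$ converge at every fixed site. The limits depend only on the limiting chain and on $w_\infty$, and they vanish if $w_\infty=0$.*

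The vectors $v=|D|^{1/2}Px$ and $\xi=(1-\tau)Px$ are bounded in $\ell^2$. Let $(v_\infty,\xi_\infty)$ be a weak limit point, and let $q$ be finitely supported in $[l,\infty)$. For large $n$, the vector $Dq$ is supported in $\Lambda$, so
$$\langle|D|^{1/2}q,v\rangle=\langle Dq,w\rangle-\langle|D|q,Qw\rangle.$$
The operators $D$, $|D|$ and $|D|^{1/2}$ converge in norm. For the limiting chain we therefore have
$$\langle|D|^{1/2}q,v_\infty\rangle=\langle Dq,w_\infty\rangle-\langle|D|q,Q_lw_\infty\rangle. \tag{21}$$

Let $\mathcal V$ be the closure of the set of vectors $|D|^{1/2}q$; it satisfies $\tau\mathcal V\subset\mathcal V$. Since $\xi_\infty$ is supported in $[l,\infty)$, we have $(1-\tau)v_\infty=|D|^{1/2}\xi_\infty\in\mathcal V$. Hence $v_\infty-\tau^jv_\infty\in\mathcal V$ for every $j\ge1$. As $\tau^jv_\infty\to0$ weakly, it follows that $v_\infty\in\mathcal V$.

Equation (21) now determines $v_\infty$. It also determines $\xi_\infty$, because $|D|^{1/2}$ is injective, and both vanish if $w_\infty=0$. Thus the whole sequence $(1-\tau)x=\xi+(1-\tau)Qw$ converges weakly. So does $(1-\tau)y=U(1-\tau)x$, since $U^T$ converges strongly by dominated convergence. Finally, $x=w$ to the left of $l$ and $y=w$ on $\Lambda$, which proves (∗).

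We deduce that there is a length $r_0$, uniform in the parameters, such that
$$\sqrt{\mathcal E}\le cN\qquad\text{whenever }n-l\ge r_0. \tag{22}$$
If this failed, there would be a sequence with $n-l\to\infty$, $\mathcal E=1$ and $N\to0$. By periodicity and compactness, we may take $l$ fixed and the parameters convergent. Then (∗) and (20) give $\|(1-\tau)x\|\to0$. Since $x_{n-1+p}=w_{n-1+p}\to0$, we get $x_{n-1}\to0$, while $y_n$ is bounded by (18). Now (19) gives $\mathcal E\to0$, a contradiction.

By (22), $T$ is invertible for $n-l\ge r_0$. Let $w$ be the unit vector at site $j$. If $j\in\Lambda$, then $Qy$ is the $j$th column of $X$. If $j\notin\Lambda$, then $-Px$ is the $j$th column of $Y$. In both matrices an end of $\Lambda$ lies between the two indices, so (18) and (22) give
$$|X_{ij}|,\ |Y_{ij}|\le c\,\delta_i\delta_j\le c\,(1+|i-j|)^2. \tag{23}$$

Fix the residues of $l$ and $n$ modulo $p$, and let $n-l\to\infty$ along any sequence for which the parameters and $\alpha$ converge. By (∗), the entries of $X$ and $Y$ at fixed distances from $l$ converge to limits that depend only on the limiting chain. The same holds near $n$. To see this, note that transposition followed by the reflection $j\to-j$ maps $D$ to an operator of the same form with the same $\rho$, and exchanges $X$ with $Y^T$.

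By (23) and the rapid decay of $A$ and $B$, dominated convergence applies to (17). Its right-hand side therefore has a limit that depends only on the limiting parameters and $\alpha$. By compactness, it is uniformly Cauchy as $n-l\to\infty$.

Integrating over $\alpha$, we conclude that $\ln[C(l,n)/C_0(n-l;k)]$ converges uniformly for $\rho<1$. Equations (2) and (5) identify the limit as $\ln[m_lm_n(1-k^2)^{-1/4}]$. Since
$$\frac{1-\rho^2}{1-k^2}=1+k^2+\dots+k^{2p-2},$$
this proves (6).

&nbsp;

We now apply these results to the fields $\Omega_n=\Omega+\Delta\Omega_n$ considered in [4], with arbitrary period and arbitrary fixed bonds. Away from the zeros of $\rho$,
$$\partial_\Omega\ln\rho=S_1=\sum_{n=1}^p\Omega_n^{-1},\qquad\partial^2_\Omega\ln\rho=-S_2=-\sum_{n=1}^p\Omega_n^{-2}<0.$$
So $\rho(\Omega)$ has exactly one maximum between consecutive zeros, and this maximum is nondegenerate. Beyond the extreme zeros, $\rho$ grows monotonically to infinity. A root $\Omega_c$ of $\rho=1$ is therefore simple or double, and (5) leaves only two possibilities:
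$$m_n\sim\mu_n\Gamma^{1/4}\,|2S_1|^{1/8}\,|\Omega-\Omega_c|^{1/8}\qquad(S_1\ne0), \tag{24}$$
$$m_n\sim\mu_n\Gamma^{1/4}\,S_2^{1/8}\,|\Omega-\Omega_c|^{1/4}\qquad(S_1=0). \tag{25}$$
The prefactors are evaluated at $\Omega_c$ and are nonzero on every sublattice. In case (24) the chain is ordered on one side of $\Omega_c$, and in case (25) on both sides. In either case $\eta=\frac14$ by (7).

Suppose that $\nu_1$ of the maxima of $\rho$ exceed 1 and $\nu_2$ equal 1, so that $\nu_1+\nu_2\le p-1$. Then there are exactly $2\nu_1+2$ points of type (24) and $\nu_2$ points of type (25). This contains the counts of [4] and the bound $2p$ stated in [6]. Along a general path of nonzero parameters with $1-\rho\propto|t|^q$, formula (5) gives $\beta=q/8$.

For period 2 the answer is elementary. Put $J=J_1+J_2$ and $R_\pm=\sqrt{J^2+(h_1\pm h_2)^2}$. Each parity sector of the ring is two-dimensional, and diagonalizing it gives
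$$\mu_{1,2}^2=\frac{R_+R_-+J^2\mp(h_1^2-h_2^2)}{2R_+R_-}.$$
For $\rho\le1$ we have $\varepsilon_1+\varepsilon_2=R_-$ and $\varepsilon'_1+\varepsilon'_2=R_+$. Together with (4), these give $\prod_{i,j}(\varepsilon_i+\varepsilon_j')=J_1J_2(R_++R_-)^2$. Hence $\Gamma=4R_+R_-/(R_++R_-)^2$, and
$$m_{1,2}^2=\left(1-\frac{h_1^2h_2^2}{J_1^2J_2^2}\right)^{1/4}\frac{R_+R_-+J^2\mp(h_1^2-h_2^2)}{(R_++R_-)\sqrt{R_+R_-}}. \tag{26}$$
Thus $m_1/2$ is the closed form of the sublattice magnetization computed numerically in Fig. 1 of [4].

These expressions can be compared with the fits published in [6] for $|I_n|=1$ and $\Omega_{1,2}=\Omega\pm1$. For $m^x=\frac14(m_1+m_2)$, they give $\frac12|\Omega|^{1/4}$ near $\Omega=0$ and $0.508\,(\sqrt2-\Omega)^{1/8}$ near $\Omega=\sqrt2$. Both fitted prefactors are $0.5$. For the amplitude of $r^{-1/4}$ in $\langle s^x_ns^x_{n+r}\rangle$ with even $r$, they give $0.161$ at $\Omega=0$ and, on the strong-field sublattice, $0.079$ at $\Omega=\sqrt2$. The fitted values are $0.16$ and $0.08$.

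We close with some related results. For a uniform ring of $p$ sites, (15) reduces to the known finite-size vacuum form factor of the Bugrij–Lisovyy type, proved in [14,15]. The new point is that the same relation holds at each site of an arbitrary cell.

Block Toeplitz determinants with jump discontinuities were treated by E. Basor, T. Ehrhardt and J. A. Virtanen [16]. At $\rho=1$ the jump ratio of $U(z)$ has the eigenvalue $-1$, a borderline case in which the Toeplitz operator is not Fredholm. For this reason we proved (6) directly.

Because (6) is uniform, it also carries the scaling function of the uniform chain on the ordered side, known from [17], over to every periodic chain. We have not treated the scaling limit from the paramagnetic side or the rate of convergence in (6).

**References**

[1] E. Lieb, T. Schultz, D. Mattis, Ann. Phys. **16**, 407 (1961).

[2] P. Pfeuty, Ann. Phys. **57**, 79 (1970).

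[3] P. Pfeuty, Phys. Lett. A **72**, 245 (1979).

[4] O. Derzhko, J. Richter, T. Krokhmalskii, O. Zaburannyi, arXiv:cond-mat/0412667.

[5] O. Derzhko, J. Richter, T. Krokhmalskii, O. Zaburannyi, Phys. Rev. E **69**, 066112 (2004).

[6] O. Derzhko, T. Krokhmalskii, arXiv:cond-mat/0506121.

[7] G. Y. Chitov, T. Pandey, P. N. Timonin, arXiv:1908.06962.

[8] H. Au-Yang, B. M. McCoy, Phys. Rev. B **10**, 3885 (1974).

[9] H. Au-Yang, J. H. H. Perk, arXiv:1907.04748.

[10] D. Chelkak, C. Hongler, R. Mahfouf, arXiv:1904.09168.

[11] H. Widom, Adv. Math. **13**, 284 (1974); **21**, 1 (1976).

[12] I. Gohberg, M. A. Kaashoek, F. van Schagen, J. Funct. Anal. **74**, 24 (1987).

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[14] G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura, Yu. Tykhyy, arXiv:0711.0457.

[15] N. Iorgov, V. Shadura, Yu. Tykhyy, arXiv:1011.2603.

[16] E. Basor, T. Ehrhardt, J. A. Virtanen, arXiv:2307.00825.

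[17] T. T. Wu, B. M. McCoy, C. A. Tracy, E. Barouch, Phys. Rev. B **13**, 316 (1976).
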